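\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\AC}{\mathcal{AC}}
\newcommand{\NP}{\ensuremath{\mathcal{NP}}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{problem}[theorem]{Problem}

\title{The Time--Approximation Trade-off for Acquaintance Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
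Put an agent on every vertex of a connected graph $G$, and in each round let the agents swap places along a matching. The acquaintance time $\AC(G)$ is the least number of rounds in which every two agents can be made adjacent at least once. Benjamini, Shinkar and Tsur proved that approximating $\AC(G)$ within a factor better than $2$ is $\NP$-hard.

We determine how much time it takes to distinguish $\AC(G)\le 1$ from $\AC(G)>t$, for every gap $t$ from a constant up to order $\log n$, the largest order at which the problem can be hard. We give a deterministic algorithm with running time $\exp(O(n^{O(1/t)}\log^2 n))$, which also finds a strategy with at most $t$ rounds. Conversely, if 3SAT with $m$ clauses needs randomized time $2^{m^{1-o(1)}}$, then for every $\eps>0$ the problem needs time $\exp(n^{\Omega(\eps/t)}\log^{2-\eps}n)$. Under this hypothesis the $O(\log n)$-round algorithm of Benjamini, Shinkar and Tsur is therefore optimal, and the problem is $\NP$-hard exactly when $t$ is bounded.
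\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a connected graph with $n$ vertices, each occupied by one agent. A round consists of choosing a matching of $G$ and exchanging the two agents on each of its edges. Two agents \emph{meet} if they occupy adjacent vertices, either initially or after some round. A sequence of matchings in which all pairs meet is a \emph{strategy for acquaintance}, and the length of a shortest one is the \emph{acquaintance time} $\AC(G)$.

This parameter was introduced by Benjamini, Shinkar and Tsur~\cite{BST}. Their hardness theorem says that for every constant $t$ it is $\NP$-hard to distinguish $\AC(G)\le t$ from $\AC(G)\ge 2t$. They conjectured that the gap $1$ versus $t$ is $\NP$-hard as well, and asked whether a logarithmic factor is hard. For graphs with $\AC(G)=1$ they gave two algorithms. One finds a strategy with $\lceil n/c\rceil$ rounds in time $n^{c+O(1)}$, and the other finds a strategy with $O(\log n)$ rounds in randomized polynomial time. Their results thus leave open every gap between $2$ and $\log n$.

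\subsection{Our results}

For a function $t=t(n)$, let $\Gap(t)$ be the problem of distinguishing connected $n$-vertex graphs with $\AC(G)\le1$ from those with $\AC(G)>t$. Our lower bounds on running time use the randomized version of Manurangsi's Almost-Exponential Time Hypothesis~\cite{Man}.%
\footnote{We do not assume the stronger Exponential Time Hypothesis, which was recently refuted; see the discussion in~\cite{Man}.}

\begin{hypothesis}\label{hyp}
For every $\gamma>0$, no bounded-error randomized algorithm decides satisfiability of 3CNF formulas with $m$ clauses in time $2^{O(m^{1-\gamma})}$.
\end{hypothesis}

\begin{theorem}\label{thm:main}
There are constants $c,C>0$ with the following property. Let $t(n)\ge1$ be a non-decreasing integer function, computable in time $\poly(n)$, with $t(n)\le c\log n$ for large $n$.
\begin{enumerate}
\item $\Gap(t)$ can be solved deterministically in time $\exp\bigl(O(n^{C/t}\log^2n)\bigr)$.
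\item Assuming Hypothesis~\ref{hyp}, there is no $\eps\in(0,1)$ for which $\Gap(t)$ can be solved in randomized time $\exp\bigl(O(n^{c\eps/t}\log^{2-\eps}n)\bigr)$.
\end{enumerate}
\end{theorem}

At one end of the range, for constant $t$, the complexity is $2^{n^{\Theta(1/t)}}$. At the other end, for $t=\lfloor c\log n\rfloor$, it is $n^{(\log n)^{1\pm o(1)}}$. In particular, the hardness factor $2$ of~\cite{BST} improves to $\Omega(\log n)$, already for graphs with $\AC(G)=1$, where it matches the algorithm of~\cite{BST}.

The lower bound comes from two unconditional randomized reductions (Theorem~\ref{thm:reductions}). The first produces a gap $t$ with $m^{O(t)}$ vertices. The second produces a gap $\Omega(\log n)$ with $2^{m^{1/2+o(1)}}$ vertices. Parts of Theorem~\ref{thm:main} therefore need less than Hypothesis~\ref{hyp}. The bound $2^{n^{\Omega(1/t)}}$ for constant $t$ holds if 3SAT needs randomized time $2^{m^{\gamma}}$ for \emph{some} $\gamma>0$. Any $\gamma>1/2$ rules out a polynomial time algorithm for the logarithmic gap.

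The upper bound comes from an algorithm that finds a strategy and applies to every bounded value of $\AC(G)$ (Theorem~\ref{thm:algorithm}). If $t$ is unbounded, it solves $\Gap(t)$ in time $2^{n^{o(1)}}$, so under Hypothesis~\ref{hyp} the problem is not $\NP$-hard. For bounded $t$ we include a short deterministic reduction (Theorem~\ref{thm:NP}), which gives the statement of~\cite[Conjecture~5.5]{BST}. Thus that conjecture holds, and it cannot be extended to any growing gap.

\subsection{Earlier work}

The published work following~\cite{BST} concerns the value of $\AC(G)$. Angel and Shinkar~\cite{AS} proved the tight general bound $O(n^{3/2})$, and random graphs were studied in~\cite{KMP,DP,MP}. Trade-offs between time and approximation ratio are known for other problems, such as Set Cover~\cite{CHK}.

Our proofs use several known ideas. The sampling step of the algorithm is in the spirit of the dense subgraph algorithm of Feige and Seltser~\cite{FS}. The deterministic reduction combines the two-sided graph of~\cite{BST} with derandomized graph products~\cite{AFWZ}. A union bound over all ways of placing the agents was used for random graphs by Kinnersley, Mitsche and Pra{\l}at~\cite{KMP}. The reduction with a logarithmic gap is a birthday repetition in the sense of Aaronson, Impagliazzo and Moshkovitz~\cite{AIM}, and we analyze it by counting bicliques, as in~\cite{Man}. It also uses low-degree moments over $\F_2$, as in~\cite{KS,GRT}, and a variant of correlated sampling~\cite{Hol}.

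\section{Definitions and Notation}\label{sec:definitions}

Logarithms are to base $2$. A \emph{placement} is a bijection from the agents to the vertices. A strategy with $t$ rounds passes through $\tau=t+1$ placements, which we index by the \emph{times} $i\in[\tau]$. In all our soundness proofs we show that no $\tau$ placements, even unrelated ones, make all pairs meet. The \emph{density} of a set of agents is its size divided by $n$.

A \emph{$\lambda$-expander} is a regular multigraph, with loops allowed, whose normalized nontrivial eigenvalues lie in $[-\lambda,\lambda]$. We use the following standard facts; see~\cite{HLW}.

\begin{fact}\label{fact:expander}
For every $\lambda\in(0,1)$ there is a power of two $D\le(2/\lambda)^{O(1)}$ such that for every $m$ a $D$-regular $\lambda$-expander on $[m]$ can be constructed in time $\poly(m,D)$. If $B_j\seq[m]$ has size $\beta_jm$ for $j\in[k]$, then among the $mD^{k-1}$ walks $(x_1,\dots,x_k)$ in this graph, the fraction with $x_j\in B_j$ for all $j$ is at most $\prod_{j<k}\bigl(\sqrt{\beta_j\beta_{j+1}}+\lambda\bigr)$.
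\end{fact}

Our algorithm has to move between arbitrary placements. This is the routing problem of Alon, Chung and Graham~\cite{ACG}, and it is easy when the acquaintance time is small.

\begin{claim}\label{claim:routing}
Given $\kappa\ge1$, a graph $G$ with $\AC(G)\le\kappa$, and two placements, one can find in time $n^{O(\kappa)}$ a sequence of $O(\kappa^3)$ matchings leading from the first placement to the second.
\end{claim}

\begin{proof}
Every permutation is a product of two involutions, so it suffices to exchange the agents in given disjoint pairs of vertices. In an optimal strategy, the two agents starting at such a pair meet. The vertices they visit therefore contain a path joining the pair, with at most $2\kappa+2$ vertices. Each vertex is visited by at most $\kappa+1$ agents, so it lies on at most $\kappa+1$ of these paths. Hence the following linear program is feasible: for each pair, distribute one unit of weight among the paths with at most $2\kappa+2$ vertices that join it, so that every vertex has load at most $\kappa+1$.

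We round as in~\cite{BF}. Take a basic solution, freeze the variables equal to $0$ or $1$, drop each load constraint with at most $4\kappa+4$ unfrozen variables, and repeat. If $N>0$ variables are unfrozen, they occur in at most $N/2$ equations and in fewer than $N/2$ remaining load constraints, so the next basic solution freezes another variable. We end with one path per pair and all loads at most $5\kappa+5$.

Color these paths greedily with $O(\kappa^2)$ colors so that paths of equal color are vertex-disjoint. The agents at the ends of a path can be exchanged in $O(\kappa)$ rounds by moving one forward and then the other backward, which returns all other agents to their places. We do this for one color at a time.
\end{proof}

\section{$\NP$-Hardness for Constant Gaps}\label{sec:NP}

We begin with constant $t$. The reduction in this section is deterministic, though much larger than the one needed for Theorem~\ref{thm:main}.

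\begin{theorem}\label{thm:NP}
For every constant $t\ge1$ it is $\NP$-hard to distinguish $\AC(G)=1$ from $\AC(G)>t$.
\end{theorem}

\begin{proof}
Khot~\cite[Theorem~1.6]{Khot} proved that for every $b$ there is $K\ge2$ such that, given an $m$-vertex graph $F$, it is $\NP$-hard to distinguish $\chi(F)\le K$ from $\alpha(F)\le K^{-b}m$ (see also~\cite[Theorem~5.3]{BST}). Take $b=2\tau+6$, $\delta=K^{-b}$ and $k=\lceil(3\tau^2/\delta)\log m\rceil$, and assume that $m$ is large. Let $X$ be the set of walks with $k$ vertices in a $\delta$-expander on $V(F)$.

The graph $G$ has vertex set $\{0,1\}\times X\times\mathbb Z_K^k$, which has polynomial size. We call the first coordinate the \emph{side}. The non-edges are exactly the pairs of distinct vertices of the following two forms:
\begin{itemize}
\item $(0,x,a)$ and $(0,y,a)$, where $x_jy_j\in E(F)$ for some $j$;
\item $(1,x,a)$ and $(1,y,a)$.
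\end{itemize}

\paragraph{Completeness:}
Let $f$ be a proper coloring of $F$ by $\mathbb Z_K$, applied to walks coordinatewise. Swap $(0,x,a)$ with $(1,x,a+f(x))$ for all $x,a$. If two agents with walks $x,y$ are non-adjacent both before and after the swap, then $f(x)=f(y)$ and $x_jy_j\in E(F)$ for some $j$. This is impossible.

\paragraph{Soundness:}
Suppose that $\alpha(F)\le\delta m$, and fix $\tau$ placements. There is a set $\Omega$ of agents, of density at least $(2K^k)^{-\tau}$, who start on side $0$ and have the same side and the same last coordinate as one another at every time. Let $I$ be the set of times at which they are on side $0$. For $P\seq\Omega$, let $\Supp(P)$ consist of the triples $(i,j,v)$ with $i\in I$ such that at time $i$ some agent of $P$ has $x_j=v$.

Put $\eta=(2km)^{-\tau}$. As long as some $P\seq\Omega$ has $|P|\ge\eta|\Omega|$ and $|\Supp(P)|\le|\Supp(\Omega)|-\delta km$, replace $\Omega$ by $P$. This happens at most $\tau/\delta$ times, so the final $\Omega$ has density at least $(2K^k)^{-\tau}\eta^{\tau/\delta}\ge K^{-k(\tau+1)}$. For every $i\in I$, the set $\Supp(\Omega)$ contains at least $4\delta km$ triples $(i,j,v)$. Otherwise, by Fact~\ref{fact:expander} and the AM--GM inequality, the density would be at most $(9\delta)^{k-1}<K^{-k(\tau+1)}$.

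Start with $P=Q=\Omega$ and go over the times $i\in I$. Each step will shrink $P$ and $Q$ by a factor of at most $2km$, so before each step both have size at least $2\eta|\Omega|$. Call $(j,v)$ \emph{popular} for $P$ if at least $|P|/(2km)$ of its agents have $x_j=v$ at time $i$. At least half of the agents of $P$ have only popular pairs. By the choice of $\Omega$, their support omits fewer than $\delta km$ triples of $\Supp(\Omega)$. The same holds for $Q$, so more than $2\delta km$ pairs $(j,v)$ are popular for both sets. For some $j$, the corresponding vertices $v$ therefore span an edge $vv'$ of $F$. Keep in $P$ the agents with $x_j=v$, and in $Q$ those with $x_j=v'$.

At the end $P$ and $Q$ are nonempty and disjoint, and no agent of $P$ ever meets an agent of $Q$.
\end{proof}

\section{Hardness Results for All Gaps}\label{sec:hardness}

In this section we prove the following theorem, and with it the lower bound in Theorem~\ref{thm:main}.

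\begin{theorem}\label{thm:reductions}
There are constants $c_0,C_0>0$, a function $n_1(m)=2^{m^{1/2+o(1)}}$, and a randomized algorithm with the following guarantee. Its input is a 3CNF formula $\varphi$ with a sufficiently large number $m$ of clauses, an integer $1\le t\le m$, and a power of two $n$ such that either
\[
\text{\rm(a)}\quad n\ge m^{C_0t},\qquad\text{or}\qquad\text{\rm(b)}\quad n\ge n_1(m)\ \text{ and }\ t\le c_0\log n .
\]
In time $\poly(n)$ it outputs a connected $n$-vertex graph $G$. If $\varphi$ is satisfiable, then $\AC(G)\le1$. Otherwise $\AC(G)>t$ with probability at least $1-1/n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Let $c=\min\{c_0,1/(8C_0)\}$. Given a formula with $m$ clauses, put $n^*=2^{\lceil m^{1/2+\eps/8}\rceil}$. Let $n\ge2$ be the least power of two such that $n=n^*$ or $n\ge m^{C_0t(n)}$. For large $m$, Theorem~\ref{thm:reductions} applies to $n$ and $t=t(n)$. By minimality $n/2<m^{C_0t(n/2)}\le m^{C_0t}$, so $n^{1/t}\le2m^{C_0}$. Hence
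\[
n^{c\eps/t}\log^{2-\eps}n=O\bigl(m^{\eps/8}\cdot m^{(1/2+\eps/8)(2-\eps)}\bigr)=O(m^{1-\eps/8}).
\]
An algorithm for $\Gap(t)$ with the stated running time would thus contradict Hypothesis~\ref{hyp}.
\end{proof}

\subsection{From tests to graphs}

In both reductions the graph has two sides, and its non-edges are produced by random tests. A satisfying assignment yields a matching between the sides that carries every non-edge to an edge. If there is no satisfying assignment, many pairs of agents have a noticeable probability of staying on non-edges throughout.

A \emph{test system} consists of a set $X$ of \emph{labels}, whose size is a power of two, a space $\Gamma=\F_2^\ell$, and a distribution $\mathcal D_{xy}$ on tests for every $(x,y)\in X^2$. A \emph{test} accepts or rejects each \emph{point} $(\sigma,a,b)\in\F_2\times\Gamma\times\Gamma$. We call $\sigma$ the side of the point.

For $n$ divisible by $2|X||\Gamma|$, take a set $\mathcal N$ of $n/(2|\Gamma|)$ \emph{names}, and give each label to the same number of names. Put $V_n=\F_2\times\mathcal N\times\Gamma$. Given $\tau$ placements on $V_n$, write $(\sigma_i(p),\nu_i(p),a_i(p))$ for the position of agent $p$ at time $i$. Note that at any fixed time the label of a uniformly random agent is uniform in $X$.

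For an ordered pair of agents $(p,q)$, partition $[\tau]$ into \emph{classes} according to the value of
\[
\bigl(\nu_i(p),\ \nu_i(q),\ \sigma_i(p)+\sigma_i(q)\bigr).
\]
During a class $I$ the two agents have fixed labels $x,y$. The \emph{points of $I$} are $(\sigma_i(p),a_i(p),a_i(q))$ for $i\in I$. Let $\omega_I$ be the probability that a test drawn from $\mathcal D_{xy}$ accepts all of them, and let $\omega(p,q)=\prod_I\omega_I$.

\begin{definition}
A test system is \emph{complete} if there are vectors $s_x\in\Gamma$, $x\in X$, such that for all $x,y,a,b$, no test in the support of $\mathcal D_{xy}$ accepts both $(0,a,b)$ and $(1,a+s_x,b+s_y)$. It is \emph{$(\tau,\delta)$-sound} if for every $n$ and every $\tau$ placements on $V_n$, at least $\delta n^2$ ordered pairs satisfy $\omega(p,q)\ge\delta$.
\end{definition}

We define a random graph $G_n$ on $V_n$. Vertices with the same name are adjacent. Independently for every unordered pair of distinct names and every $\pi\in\F_2$, order the two names at random as $(\nu,\nu')$, and draw a test from $\mathcal D_{xy}$, where $x,y$ are their labels. The vertices $(\sigma,\nu,a)$ and $(\sigma+\pi,\nu',b)$ are \emph{non-adjacent} exactly when this test accepts $(\sigma,a,b)$.

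\begin{lemma}\label{lemma:graph}
If the system is complete, then $\AC(G_n)\le1$. If it is $(\tau,\delta)$-sound and $n\ge(2^\tau|X||\Gamma|/\delta)^{C_1}$ for a suitable absolute constant $C_1$, then with probability at least $1-1/n$ no $\tau$ placements make all pairs meet in $G_n$.
\end{lemma}

\begin{proof}
In the first case, swap $(0,\nu,a)$ with $(1,\nu,a+s_x)$, where $x$ is the label of $\nu$. Two agents with distinct names are subject to the same test before and after the swap, at points of the form $(\sigma,a,b)$ and $(\sigma+1,a+s_x,b+s_y)$. The test rejects one of these points, so the agents meet.

In the second case, fix $\tau$ placements. At most $2\tau^2|\Gamma|n\le\delta n^2/2$ ordered pairs of agents ever use a common name, even at different times. Consider any other pair with $\omega(p,q)\ge\delta$. Its classes correspond to independent choices in the construction. With probability at least $2^{-\tau}$ the name of $p$ comes first in all of them, so $p$ and $q$ never meet with probability at least $2^{-\tau}\delta$.

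This event depends on at most $\tau$ pairs of names, and each pair of names is relevant to at most $8\tau|\Gamma|^2$ ordered pairs of agents. So we can greedily select at least $\delta n^2/(16\tau^2|\Gamma|^2)$ of these events that are mutually independent. The probability that all pairs meet is therefore at most
\[
\exp\Bigl(-\frac{2^{-\tau}\delta^2n^2}{16\tau^2|\Gamma|^2}\Bigr)\le n^{-\tau n-1}.
\]
A union bound over the at most $n^{\tau n}$ sequences of placements completes the proof.
\end{proof}

Theorem~\ref{thm:reductions} relies on the following two constructions. In both, $\varphi$ has $m$ clauses, $m$ is large, and $\tau\le m+1$. The systems can be constructed, and their tests sampled, in time $\poly(|X|,|\Gamma|)$.

\begin{proposition}\label{prop:small}
There is a test system with $|X||\Gamma|=m^{O(\tau)}$ that is complete if $\varphi$ is satisfiable, and $(\tau,m^{-O(\tau)})$-sound otherwise.
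\end{proposition}

\begin{proposition}\label{prop:log}
There is a test system with $|X||\Gamma|\le2^{m^{1/2+o(1)}}$ that is complete if $\varphi$ is satisfiable, and $(\tau,18^{-\tau})$-sound otherwise.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:reductions}]
Apply Lemma~\ref{lemma:graph} with $\tau=t+1$, using Proposition~\ref{prop:small} in case (a) and Proposition~\ref{prop:log} in case (b). The condition on $n$ holds for suitable $C_0$, $c_0$ and $n_1$. If $G_n$ is disconnected, then $\varphi$ is unsatisfiable, and we output the $n$-vertex path instead. Its acquaintance time is at least $n/2-1>t$, by counting edges.
\end{proof}

\subsection{A test system of size $m^{O(\tau)}$}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
By the PCP theorem~\cite{ALMSS} we may replace $\varphi$ by a formula with $M=\poly(m)$ clauses, each on three distinct variables, such that in the unsatisfiable case every assignment violates at least $\gamma M$ clauses. Here $\gamma>0$ is an absolute constant. Repeating clauses, we may assume that $M\ge m$ is a power of two.

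Let $k$ be the least power of two above $C_2\tau\log M$, for a large constant $C_2$. As $m$ is large, $k\le M^2$. The labels are the walks $x=(x_1,\dots,x_k)$ in a $(\gamma/8)$-expander on the set of clauses, and $\Gamma=(\F_2^3)^k$. Relative to a label $x$, we read the $j$'th block $a[j]$ of $a\in\Gamma$ as an assignment to the variables of the clause $x_j$. A pair of assignments $(\alpha,\beta)$ to two clauses $(\psi,\psi')$ is \emph{legal} if $\alpha$ satisfies $\psi$, and $\alpha$ and $\beta$ agree on all common variables.

A test from $\mathcal D_{xy}$ is drawn as follows.
\begin{enumerate}
\item Choose $r\in[k]$ and then $(j_1,j'_1),\dots,(j_r,j'_r)\in[k]^2$, uniformly and independently. Put $\rho(a,b)=(a[j_l],b[j'_l])_{l\le r}\in\F_2^{6r}$.
\item Let $\Lambda\seq\F_2^{6r}$ consist of the vectors whose $l$'th pair is legal for $(x_{j_l},y_{j'_l})$ for every $l$.
\item Form $Z\seq\F_2^{6r}$ by including each vector independently with probability $2^{-6r-1}$.
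\item Accept $(0,a,b)$ if $\rho(a,b)\in Z$, and accept $(1,a,b)$ if $\rho(a,b)\notin Z+\Lambda$.
\end{enumerate}

\paragraph{Completeness:}
Let $s_x$ list the restrictions of a satisfying assignment to the clauses of $x$. Then $\rho(s_x,s_y)\in\Lambda$, and completeness follows because $\rho$ is linear.

\paragraph{Soundness:}
Fix $\tau$ placements. There is a set $\Omega$ of agents, of density at least $(2\tau)^{-\tau}$, who have the same sequence of sides and induce the same partition of $[\tau]$ by equality of names. For all $p,q\in\Omega$ the classes of $(p,q)$ are the parts of this partition. Call two times $i,i'$ \emph{opposite} if they lie in the same class and have different sides.

We start with $P=Q=\Omega$ and shrink these sets in steps. A pair $(j,j')$ \emph{separates} opposite times $i,i'$ if, for all $p\in P$ and $q\in Q$, the pair of assignments
\[
\bigl((a_i(p)+a_{i'}(p))[j],\ (a_i(q)+a_{i'}(q))[j']\bigr)
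\]
is illegal for the corresponding clauses. We will show that, for a class of size $s$, one step separates a $\gamma/6$ fraction of its remaining opposite pairs, and shrinks $P$ and $Q$ by a factor of at most $2kM8^s$. Thus $r=O(\log 2s)$ steps suffice for the class, and they cost a factor of $(2kM8^s)^r=M^{O(s)}$. So $P$ and $Q$ have density at least $M^{-O(\tau)}$ throughout, with a constant that does not depend on $C_2$.

We now describe a step for a class $I$, during which each agent has a fixed label $x$. Call a clause $\psi$ \emph{popular} for $P$ if, for some $j$, at least $|P|/(2kM)$ agents of $P$ have $x_j=\psi$. At least half of the agents of $P$ have only popular clauses in their labels. If $\gamma M/4$ or more clauses were unpopular, then by Fact~\ref{fact:expander} the density of $P$ would be at most $2(1-\gamma/8)^{k-1}$, which is false for large $C_2$. The same applies to $Q$. Hence the set $\Psi$ of clauses that are popular for both sets omits at most $\gamma M/2$ clauses.

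For each $\psi\in\Psi$ choose an index $j$ and a set $P_\psi\seq P$ of size at least $|P|/(2kM8^s)$, on which $x_j=\psi$ and each block $a_i(p)[j]$, $i\in I$, is constant. Choose $Q_\psi\seq Q$ and its index in the same way. For each variable $v$ that occurs in $\Psi$, fix a clause $\psi(v)\in\Psi$ containing it.

Consider opposite times $i,i'\in I$. Let $\alpha_\psi$ be the sum of the two constant blocks of $P_\psi$ at these times, and define $\beta_\psi$ likewise from $Q_\psi$. The assignment $v\mapsto\beta_{\psi(v)}(v)$ violates at least $\gamma M/2$ clauses of $\Psi$. Each such clause $\psi$ contains a variable $v$ for which $(\alpha_\psi,\beta_{\psi(v)})$ is illegal, since otherwise $\alpha_\psi$ would both satisfy $\psi$ and agree with this assignment. There are at most $3M$ choices of $(\psi,v)$. By averaging, one choice is illegal for a $\gamma/6$ fraction of the remaining opposite pairs. We replace $(P,Q)$ by $(P_\psi,Q_{\psi(v)})$, which completes the step.

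Finally, take $(p,q)\in P\times Q$ after all the steps, and a class of size $s$ for which we made $r\ge1$ steps. With probability $k^{-1-2r}$ the test chooses exactly the index pairs of these steps. With a further probability of at least $\frac12\cdot2^{-(6r+1)s}$, the set $Z$ consists exactly of the values of $\rho$ at the side-$0$ points of the class. All opposite times are separated, so the test then accepts every point of the class. Hence $\omega_I\ge M^{-O(s)}$, and $\omega(p,q)\ge M^{-O(\tau)}$.
\end{proof}

\subsection{A test system for the logarithmic gap}

The previous test loses a factor $\poly(m)$ per point, and we now need to lose only a constant. To this end we attach a binary fingerprint to each point. The shift given by a satisfying assignment will change it in few coordinates, while in the unsatisfiable case almost all moves will change it in many coordinates or violate a linear check. We start from a theorem of Moshkovitz and Raz.

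\begin{theorem}[\cite{MR}]\label{thm:MR}
There is a constant $0<\zeta<1$ such that satisfiability of formulas of size $N$ has a PCP verifier that uses $\log N+O(\log^{1-\zeta}N)$ random bits, makes $7$ queries, each answered by $O(\log^{1-\zeta}N)$ bits, and has perfect completeness and soundness error $2^{-\Omega(\log^\zeta N)}$.
\end{theorem}

Regard the positions of the proof as variables, and the random strings as a set $\Psi$ of constraints. Its size $M=m^{1+o(1)}$ is a power of two. For $\psi\in\Psi$, let $A_\psi$ be the set of accepted assignments to the variables of $\psi$, so $|A_\psi|\le2^{O(\log^{1-\zeta}m)}$. We may assume that all $A_\psi$ are nonempty.%
\footnote{Otherwise $\varphi$ is unsatisfiable, and we use instead $M$ constraints on a single variable, which demand each of $2^{\lceil\log^{1-\zeta}m\rceil}$ values equally often. We only need the soundness error to be $(\log m)^{-\omega(1)}$.}
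Repeating a query, we let each constraint have exactly $8$ \emph{occurrences} of variables.

Let $d$ be the least power of two with $d\ge256\ln(2(m+1)^2)$, and let $g$ be the least integer with $2^g\ge128d^2\ln(8(m+1))$. Put $R=2^{g+2}$ and $R'=2^{11}R$. Let $\Delta$ be the degree in Fact~\ref{fact:expander} for $\lambda=1/\sqrt{R'}$. Then $d$, $2^g$, $R'$ and $\Delta$ are all polylogarithmic in $m$.

For every variable $v$, put a $\Delta$-regular $\lambda$-expander on the occurrences of $v$. Each occurrence defines a \emph{patch} $S=(\psi_1,\dots,\psi_\Delta)$, which lists the constraints of its neighbors. We write $v_S=v$. The family $\mathcal S$ of patches has size $8M$, and a random entry of a random patch is a uniformly random constraint.

\begin{claim}\label{claim:patch}
Suppose that $\varphi$ is unsatisfiable, and choose any $\alpha_\psi\in A_\psi$ for each $\psi$. Then for at least a $1/32$ fraction of the patches $S$, there are at least $R$ distinct values among $\alpha_\psi(v_S)$, $\psi\in S$.
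\end{claim}

\begin{proof}
The choice gives a value to each occurrence. Call a value \emph{rare} for $v$ if it is given to less than a $1/R'$ fraction of the occurrences of $v$. Assign to each variable a random one of its at most $R'$ non-rare values, if there are any. A constraint without rare occurrences is then satisfied with probability at least $(R')^{-8}$. By soundness, at least half of the constraints have a rare occurrence. So if $\rho_S$ is the fraction of the entries of $S$ that give $v_S$ a rare value, then $\E\rho_S\ge1/16$.

Suppose that a value is given to a $\mu$ fraction of the occurrences of $v$. By expansion, the mean square of its frequency in the patches of $v$ is at most $\mu^2+\lambda^2\mu$. The sum of these bounds over the rare values is at most $2/R'$. Let $B$ be the event that $S$ has fewer than $R$ values. On $B$, the squared frequencies of the rare values sum to at least $\rho_S^2/R$. Hence $\E[\rho_S^2\one_B]\le2R/R'=2^{-10}$, and so $\E[\rho_S\one_B]\le1/32$. It follows that $1-\Pr[B]\ge1/16-1/32$.
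\end{proof}

Next we attach a linear space to each patch $S=(\psi_1,\dots,\psi_\Delta)$. Let $\Omega_S$ be the set of tuples $(\alpha_1,\dots,\alpha_\Delta)\in\prod_lA_{\psi_l}$ whose entries all give the same value to $v_S$. Let $f_{l,\alpha}:\Omega_S\to\F_2$ be the indicator of $\alpha_l=\alpha$. Consider the span of the products of at most $g+1$ such indicators, including the constant $1$, and let $W_S$ be the space of $\F_2$-linear functionals on this span. Then
\[
\dim W_S\le\bigl(1+\Delta\max_\psi|A_\psi|\bigr)^{g+1}=m^{o(1)}.
\]
The $l$'th \emph{marginal} of $L\in W_S$ is the vector $L|_l=(L(f_{l,\alpha}))_{\alpha\in A_{\psi_l}}$. Its entries sum to $L(1)$. We call $L$ \emph{split} if the pairs $(l,\alpha)$ with $L(f_{l,\alpha})=1$ give at least $R$ distinct values $\alpha(v_S)$.

A \emph{random hash} for $S$ is the function $h=\sum_{l,\alpha}\xi_{l,\alpha}f_{l,\alpha}:\Omega_S\to\F_2^g$, where the $\xi_{l,\alpha}\in\F_2^g$ are uniform and independent. The indicator $\one[h=z]$ has degree at most $g$ in the $f_{l,\alpha}$, so we may define
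\[
h(L)=\bigl(L(\one[h=z])\bigr)_{z\in\F_2^g}.
\]
This binary vector is linear in $L$. If $L$ is evaluation at a tuple of $\Omega_S$, it has Hamming weight $1$.

\begin{claim}\label{claim:hash}
If $L$ is split, then $h(L)$ has weight at least $2^g/4$ with probability at least $1/2$.
\end{claim}

\begin{proof}
Let $f_1,\dots,f_R$ be indicators with $L(f_i)=1$ that correspond to distinct values of $v_S$. Their supports in $\Omega_S$ are disjoint. For independent uniform $\xi_1,\dots,\xi_R\in\F_2^g$, the function $h'=h+\sum_i\xi_if_i$ is again a random hash. Fix $h$, and put $f_0=1+\sum_{i\ge1}f_i$ and $w_i(z)=L(f_i\cdot\one[h=z])$. Then $w=h'(L)$ satisfies
\[
w(z)=w_0(z)+\sum_{i=1}^Rw_i(z+\xi_i).
\]
For $i\ge1$ the vector $w_i$ has odd weight, as its entries sum to $L(f_i)$. So for $z\ne z'$ the function $\xi\mapsto w_i(z+\xi)+w_i(z'+\xi)$ is not constant: otherwise, summing it over representatives of the $2^{g-1}$ pairs $\{\xi,\xi+z+z'\}$ would show that the weight is even. Therefore
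\[
\bigl|\E(-1)^{w(z)+w(z')}\bigr|\le(1-2^{1-g})^R\le e^{-8}.
\]
Thus $Y=2^{-g}\sum_z(-1)^{w(z)}$ satisfies $\E Y^2\le2^{-g}+e^{-8}\le1/8$. If the weight of $w$ is below $2^g/4$, then $Y>1/2$, and this has probability at most $1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
Let $r=\lceil\sqrt M\,\rceil$, and let $k$ be the least power of two above $C_3r\Delta\log m$, for a large constant $C_3$. The set of labels is $X=\mathcal S^k\times\Psi^k$. Relative to a label $(S_1,\dots,S_k,\psi_1,\dots,\psi_k)$, we read an element of $\Gamma$ as a list
\[
(L_1,\dots,L_k,u_1,\dots,u_k),\qquad L_j\in W_{S_j},\quad u_j\in\F_2^{A_{\psi_j}},
\]
followed by unused coordinates that make the dimension independent of the label. We have $\log(|X||\Gamma|)\le m^{1/2+o(1)}$.

Fix labels $x,y$ and a point $(\sigma,a,b)$. Take the patches $S_j$ and functionals $L_j$ from $(x,a)$, and the constraints $\psi_{j'}$ and vectors $u_{j'}$ from $(y,b)$. The \emph{invariant} $J(\sigma,a,b)$ is the list consisting of
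\begin{itemize}
\item the bits $L_j(1)+\sigma$, for all $j$;
\item the vectors $L_j|_l+u_{j'}$, for all $j,l,j'$ such that the $l$'th entry of $S_j$ is $\psi_{j'}$.
\end{itemize}
It is a linear function of the point. Put $\theta=1/(4d)$. For $w\in\F_2^{d2^g}$, let $\mu_w$ be the distribution obtained by flipping each bit of $w$ independently with probability $(1-\theta)/2$. A test from $\mathcal D_{xy}$ is drawn as follows.
\begin{enumerate}
\item Independently choose uniform indices $j_1,\dots,j_d\in[k]$ and random hashes $h_1,\dots,h_d$ for $S_{j_1},\dots,S_{j_d}$. The \emph{fingerprint} of a point is $\Phi(a)=(h_1(L_{j_1}),\dots,h_d(L_{j_d}))\in\F_2^{d2^g}$.
\item For every value $J$ taken by the invariant and every $z\in\F_2^{d2^g}$, choose an independent uniform $U_{J,z}\in[0,1]$.
\item Consider a point with invariant $J$ and fingerprint $w$. On side $0$, accept it if $U_{J,z}\le\mu_w(z)/4$ for some $z$. On side $1$, accept it if $U_{J,z}>\mu_w(z)/2$ for all $z$.
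\end{enumerate}
The thresholds are dyadic rationals, and $|\Omega_S|$ and $2^{d2^g}$ are quasi-polynomial in $m$. So the test can be sampled exactly within the required time.

\paragraph{Completeness:}
Fix an assignment that satisfies all constraints. Let $s_x$ consist of the functionals that evaluate at this assignment, and of the unit vectors that it selects. Then $J(1,s_x,s_y)=0$, and $\Phi(s_x)$ has weight $d$. So the points $(0,a,b)$ and $(1,a+s_x,b+s_y)$ have the same invariant, and their fingerprints $w,w'$ are at distance $d$. Since $\mu_w\le\bigl(\frac{1+\theta}{1-\theta}\bigr)^d\mu_{w'}\le2\mu_{w'}$, no test accepts both.

\paragraph{Soundness:}
Suppose that $\varphi$ is unsatisfiable, and fix $\tau$ placements. Call $(p,q)$ \emph{bad} for the times $i,i'$ if each of the two agents has equal names and different sides at these times, and the vectors $a=a_i(p)+a_{i'}(p)$ and $b=a_i(q)+a_{i'}(q)$ satisfy the following two conditions:
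\begin{itemize}
\item $J(1,a,b)=0$;
\item fewer than $k/128$ of the $k$ functionals in $a$ are split.
\end{itemize}

\begin{claim}\label{claim:birthday}
For any $i,i'$, at most a fraction $\beta=1/(2(m+1)^2)$ of the ordered pairs are bad.
\end{claim}

\begin{claim}\label{claim:accept}
If $(p,q)$ is not bad for any two times, then $\omega(p,q)\ge18^{-\tau}$.
\end{claim}

Since $\tau\le m+1$, the two claims show that $\omega(p,q)\ge18^{-\tau}$ for at least half of the pairs. This proves the proposition.
\end{proof}

It remains to prove the two claims.

\begin{proof}[Proof of Claim~\ref{claim:birthday}]
Suppose that more pairs are bad. In this proof the label of an agent $p$ is its label at time $i$, and its functionals and vectors are those in $a_i(p)+a_{i'}(p)$.

Choose agents $p_1,\dots,p_r$ uniformly and independently, and let $Q$ be the set of agents $q$ such that all the pairs $(p_1,q),\dots,(p_r,q)$ are bad. By convexity, the expected density of $Q$ is at least $\beta^r$. The labels of $p_1,\dots,p_r$ contain $rk$ independent uniform patches, which we call samples. Let $\mathcal E$ be the event that every set of at least $|\mathcal S|/64$ patches receives at least $rk/128$ samples. By the Chernoff bound, $\mathcal E$ fails with probability at most $2^{8M}e^{-rk/512}\le\beta^r/2$. So we can fix $p_1,\dots,p_r$ such that $\mathcal E$ holds and $Q$ has density at least $\beta^r/2$.

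Each sample comes with a functional. As $Q$ is nonempty, all these functionals satisfy $L(1)=1$, and fewer than $rk/128$ of them are split. By $\mathcal E$, the patches that receive no unsplit functional form a fraction smaller than $1/64$.

Call a constraint \emph{covered} if it is one of the $k$ constraints in the label of some agent of $Q$. Since $(1-\frac1{128\Delta})^k<\beta^r/2$, the fraction of uncovered constraints is less than $1/(128\Delta)$. So at most a $1/128$ fraction of the patches contain an uncovered constraint. For each covered $\psi$, fix a vector $u_\psi\in\F_2^{A_\psi}$ that some agent of $Q$ holds for it. Choose $\alpha_\psi$ in the support of $u_\psi$. If $\psi$ is uncovered or $u_\psi=0$, choose $\alpha_\psi\in A_\psi$ arbitrarily.

We have $1/32>1/64+1/128$. Hence Claim~\ref{claim:patch} gives a patch $S=(\psi_1,\dots,\psi_\Delta)$ that has at least $R$ distinct values $\alpha_{\psi_l}(v_S)$, contains only covered constraints, and receives an unsplit functional $L$. The agent holding $L$ forms a bad pair with every agent of $Q$, so $L|_l=u_{\psi_l}$ for all $l$. These vectors are nonzero because $L(1)=1$. Thus $L(f_{l,\alpha_{\psi_l}})=1$ for all $l$, and $L$ is split. This is a contradiction.
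\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:accept}]
Fix a class $I$ of size $s$. Consider two of its points that have different sides and the same invariant. As $(p,q)$ is not bad, at least $k/128$ of the functionals in their sum are split. By Claim~\ref{claim:hash}, each of the $d$ blocks of the two fingerprints independently differs in at least $2^g/4$ places with probability at least $1/256$. The probability that no block does so is at most $e^{-d/256}\le1/(2\tau^2)$. So with probability at least $1/2$ over step~1, all such pairs of points have fingerprints $w,w'$ at distance at least $2^g/4$. Fix such an outcome. For these pairs,
\begin{equation}\label{eq:overlap}
\sum_z\min\{\mu_w(z),\mu_{w'}(z)\}\le\sum_z\sqrt{\mu_w(z)\mu_{w'}(z)}\le(1-\theta^2)^{2^g/8}\le\frac1{8\tau}.
\end{equation}

Let $B_{J,z}$ be the maximum of $\mu_{w'}(z)/2$ over the fingerprints $w'$ of the side-$1$ points with invariant $J$, or $0$ if there are none. All side-$1$ points are accepted when $U_{J,z}>B_{J,z}$ for all $J,z$. If there are $s_1$ such points, this event has probability at least $2^{-s_1}$, because $\prod_z(1-\mu_{w'}(z)/2)\ge1/2$ for each of them. Condition on this event. The variables $U_{J,z}$ remain independent.

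For a side-$0$ point with invariant $J$ and fingerprint $w$, inequality~\eqref{eq:overlap} gives
\[
\sum_z\Pr\bigl[U_{J,z}\le\mu_w(z)/4\bigr]\ge\sum_z\max\{\mu_w(z)/4-B_{J,z},\,0\}\ge\frac14-\frac18 .
\]
So the point is accepted with probability at least $1-e^{-1/8}\ge1/9$. These acceptance events are all decreasing in the variables $U_{J,z}$, so by Harris's inequality they all hold with probability at least $9^{-(s-s_1)}$. Hence $\omega_I\ge\frac12\cdot9^{-s}\ge18^{-s}$. Multiplying over the classes proves the claim.
\end{proof}

\section{Algorithmic Results}\label{sec:algorithm}

We now give the matching algorithm. It first finds a few placements in which almost all pairs from a large set of agents meet, and then reuses them with the agents rearranged.

\begin{theorem}\label{thm:algorithm}
There is a deterministic algorithm that, given integers $\kappa\ge1$ and $1\le r\le\log n$ and an $n$-vertex graph $G$ with $\AC(G)\le\kappa$, finds a strategy for acquaintance with $O(\kappa^6r)$ rounds in time $\exp\bigl(O(\kappa^2n^{1/r}\log^2n)\bigr)$.
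\end{theorem}

\begin{proof}
If $n\le2\kappa+2$, we let each agent in turn tour a spanning tree, which takes $O(\kappa^2)$ rounds. Assume that $n>2\kappa+2$, and put $h=\lceil n/(2\kappa+2)\rceil\ge2$ and $\eps=n^{-1/r}/2$.

A \emph{trajectory} is any sequence $w=(w_0,\dots,w_\kappa)$ of vertices. Two trajectories \emph{collide} if $w_i=w'_i$ for some $i$. Two distinct trajectories \emph{miss} each other if $w_iw'_i\notin E$ for all $i$. The following lemma is the main step.

\begin{lemma}\label{lemma:near}
In time $\exp(O(\kappa^2\eps^{-1}\log^2n))$ one can find a set $W$ of $h$ trajectories in which no two collide and at most $2\eps\binom h2$ pairs miss each other.
\end{lemma}

Divide the agents into $O(\kappa)$ groups of size at most $h/2$, and treat each pair of groups in turn. A uniformly random injection of their agents into $W$ sends a given pair to trajectories that miss each other with probability at most $2\eps$. By the method of conditional expectations, we find in polynomial time an injection that does this to at most a $2\eps$ fraction of those pairs that have not yet met. For $i=0,\dots,\kappa$, we use Claim~\ref{claim:routing} to bring each of these agents to the $i$'th vertex of its trajectory.

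After $2r$ injections, the number of pairs in the two groups that have not met is at most $\binom n2(2\eps)^{2r}<1$. In total we use $O(\kappa^2r)$ injections, and each takes $O(\kappa^4)$ rounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:near}]
Let $T$ be the set of the $n$ trajectories of the agents in a strategy for acquaintance with $\kappa$ rounds. No two of them collide or miss each other. Let $s=\lceil(\kappa+1)\eps^{-1}\ln n\rceil$, so that $n^{\kappa+1}(1-\eps)^s<1$. Random sampling shows that there is a set $N\seq T$ of size at most $s$ such that every trajectory that misses more than $\eps n$ members of $T$ also misses a member of $N$.

The algorithm tries all sets $N$ of at most $s$ trajectories. For each, it starts from $W=\emptyset$ and repeatedly adds a trajectory that
\begin{enumerate}
\item misses no member of $N$,
\item collides with no member of $W$, and
\item misses at most $2\eps|W|$ members of $W$.
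\end{enumerate}
Any run that reaches $|W|=h$ yields the required set, and the running time is $n^{O(\kappa s)}$.

We check that the run with the set $N\seq T$ above does not get stuck while $|W|<h$. All members of $T$ satisfy the first condition. At most $(\kappa+1)|W|<n/2$ of them violate the second. Every member of $W$ satisfies the first condition, and hence misses at most $\eps n$ members of $T$. By Markov's inequality, at most $n/2$ members of $T$ violate the third condition. So some member of $T$ can be added.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
For $\kappa=1$, Theorem~\ref{thm:algorithm} gives at most $C_4r$ rounds, for some constant $C_4\ge1$. If $t\ge C_4$, run the algorithm with $r=\lfloor t/C_4\rfloor$, and accept exactly when it returns a valid strategy with at most $t$ rounds within its time bound. If $t<C_4$, try all matchings, in time $\exp(O(n\log n))$. In both cases the bound holds with $C=2C_4$.
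\end{proof}

\section{Open Problems}\label{sec:open}

Theorem~\ref{thm:main} gives the exponent of $n$ only up to a constant factor, and its lower bound uses randomized reductions. This suggests two questions.

\begin{problem}
Can the reductions of Theorem~\ref{thm:reductions} be made deterministic? The only random step is the choice of tests in the graph $G_n$. The reduction of Theorem~\ref{thm:NP} avoids randomness, but its size is far larger than $m^{O(t)}$.
\end{problem}

\begin{problem}
What is the infimum of the constants $C$ such that, for all large fixed $t$, the problem $\Gap(t)$ can be solved in time $2^{O(n^{C/t})}$?
\end{problem}

\end{document}
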